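\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{result}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\dw}{\partial_\omega}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[The Bichromatically Driven Two-Level System]{Continuous Spectrum for the Bichromatically Driven Two-Level System}
\author{Claude}
\date{Autonomous unpublished manuscript}

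\subjclass[2020]{37C55; Secondary 81Q10, 37A20, 70K43}

\begin{abstract}
We consider a two-level quantum system driven by two cosines with Diophantine frequencies. For all but countably many couplings, the quasi-energy spectrum is shown to be purely singular continuous, and the motion on the Bloch sphere uniquely ergodic, for a dense $G_\delta$ set of level spacings. This set is dense in the whole line if the coupling is weak, and outside a bounded interval otherwise.

The result holds for every Diophantine frequency vector in the Landau--Zener model. In the Rabi model it holds for almost every frequency ratio and for the golden mean.
\end{abstract}

\maketitle

\section{Main Concepts and Results}

\subsection{Background and history}
A two-level system in a time-periodic field moves quasiperiodically, by Floquet's theorem. No such theorem is available once the field contains two incommensurate frequencies, and one may ask whether this simplest of quantum systems can then have continuous spectrum.

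In 1986, Pomeau, Dorizzi, and Grammaticos \cite{PDG} reported decaying correlations in simulations of a bichromatic drive. Badii and Meier \cite{BM} objected that the computed motion was quasiperiodic after all. Blekher, Jauslin, and Lebowitz \cite{BJL} studied the matter through the spectrum of the quasi-energy operator. They proved by KAM methods that it is pure point for weak drives and most parameter values, and they described mechanisms that produce continuous spectrum in other models. What happens in the cosine model at the parameter values discarded by KAM theory remained undecided.

Later work sharpened both sides of the picture. Krikorian \cite{Kr} showed that a weak analytic drive with Diophantine frequencies admits a Floquet representation for almost every level spacing, and Gentile \cite{Ge} constructed quasiperiodic solutions in strong fields. In the opposite direction, Eliasson \cite{E02} proved that a \emph{generic} small analytic drive gives uniquely ergodic motion, and Karaliolios \cite{Ka} proved generic continuity of the spectrum for smooth cocycles near constants.

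The last two results rest on the freedom to alter infinitely many Fourier coefficients of the drive. They say nothing about a drive that is given in advance. To our knowledge, no Diophantine example of continuous spectrum was known in either of the two standard models below. We show that such examples are abundant.

\subsection{The model}
Let $\T^d=\R^d/2\pi\Z^d$, $d\ge2$, and let $\omega\in\R^d$ satisfy
\begin{equation}\label{eq:dio}
|n\cdot\omega|\ge\gamma|n|^{-\tau}\qquad(n\in\Z^d\setminus\{0\}),
\end{equation}
where $|n|=\sum|n_j|$ and $\gamma>0$. Increasing $\tau$, we take $\tau\ge d$. Given a map $H$ from $\T^d$ to the traceless Hermitian $2\times2$ matrices, consider
\[
i\dot\psi=H(\theta+\omega t)\psi ,
\]
with propagator $U(t,\theta)\in SU(2)$. Write $\dw=\omega\cdot\partial_\theta$. The \emph{quasi-energy operator} is
\[
K=-i\dw+H\quad\text{on}\quad L^2(\T^d,\C^2).
\]
Its eigenfunctions correspond to Floquet solutions. The \emph{Bloch flow} is
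\[
(\theta,O)\mapsto(\theta+\omega t,\operatorname{Ad}U(t,\theta)\,O)\quad\text{on}\quad\T^d\times SO(3).
\]
If it is uniquely ergodic, the Bloch vector of every solution is equidistributed on the sphere, for every initial phase $\theta$.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. In the two models of interest, $d=2$, $\omega_1,\omega_2>0$, and the drive is
\[
b(\theta)=a_1\cos\theta_1+a_2\cos\theta_2,\qquad a_1,a_2\in\R\setminus\{0\}.
\]
The \emph{Rabi model} is
\begin{equation}\label{eq:rabi}
H=\half E\sigma_3+\lambda\,b(\theta)\,\sigma_1 ,
\end{equation}
and the \emph{Landau--Zener model}, which describes a driven qubit with bias $E$ (see \cite{Fo}), is
\begin{equation}\label{eq:lz}
H=\half\bigl(E+b(\theta)\bigr)\sigma_3+\lambda\,\sigma_1 .
\end{equation}
We call $E$ the level spacing and $\lambda$ the coupling. Both models will be brought to the form
\begin{equation}\label{eq:general}
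H=\half E\sigma_3+\lambda V(\theta),
\end{equation}
with $V$ real-analytic, traceless, and Hermitian. We put $A=-iH$. The parameters $E$ and $\lambda$ will often be complex.

\subsection{Main theorems}

\begin{result}[Rabi model]\label{thm:rabi}
Let $\omega$ satisfy \eqref{eq:dio}, and suppose that $\omega_2/\omega_1$ is transcendental or has a negative real algebraic conjugate. Then there exist $\lambda_0>0$, a countable set $\mathcal N\subset\R$, and numbers $E_0(\lambda)\ge0$, vanishing for $|\lambda|<\lambda_0$, with the following property.

For every $\lambda\in\R\setminus\mathcal N$ there is a dense $G_\delta$ subset of $\{E\in\R:|E|\ge E_0(\lambda)\}$ on which the model \eqref{eq:rabi} has purely singular continuous quasi-energy spectrum and a uniquely ergodic Bloch flow.
\end{result}

The hypothesis holds for almost every $\omega$. It also holds for the ratios $(\sqrt5\pm1)/2$ and $\sqrt2$. In the second model nothing beyond \eqref{eq:dio} is needed.

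\begin{result}[Landau--Zener model]\label{thm:lz}
For every $\omega$ satisfying \eqref{eq:dio}, the conclusions of Theorem~\ref{thm:rabi} hold for the model \eqref{eq:lz}.
\end{result}

Both theorems follow from a criterion that involves only arbitrarily weak couplings. By a \emph{frame} we mean a continuous map $B:\R^d\to SL(2,\C)$, with $\dw B$ continuous, such that $B(\theta+2\pi m)=\pm B(\theta)$ for $m\in\Z^d$.

\begin{definition}
A number $e\in\C$ is a \emph{crossing} of the family \eqref{eq:general} if there are complex parameters $(E_s,\lambda_s)\to(e,0)$, with $\lambda_s\ne0$, and uniformly convergent frames $B_s$ such that $\dw B_s=A(\,\cdot\,;E_s,\lambda_s)B_s$.
\end{definition}

Thus a crossing is a resonance at which two quasi-energies can stay exactly degenerate when the coupling is switched on.

\begin{result}[General criterion]\label{thm:general}
Let $d\ge2$ and let $\omega$ satisfy \eqref{eq:dio}. If every bounded subset of $\C$ contains only finitely many crossings, then the conclusions of Theorem~\ref{thm:rabi} hold for the family \eqref{eq:general}.
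\end{result}

\begin{remark}
By Lemma~\ref{lem:crossing}, the criterion applies whenever no Fourier coefficient of the entry $V_{12}$ vanishes. Some hypothesis is necessary, as a periodic $V$ gives pure point spectrum for all $E$. By \cite{Kr}, in the weak coupling regime the $G_\delta$ set has measure zero.
\end{remark}

\begin{remark}
In accelerator physics, a unit vector field on $\T^d$ carried into itself by the Bloch flow is called an invariant spin field \cite{BEH}. For the parameters in our theorems there is none, not even a measurable one.
\end{remark}

\begin{remark}
We do not identify the set $\mathcal N$, which contains $\lambda=0$. Nor do we treat strong coupling together with small level spacing.
\end{remark}

\subsection{Strategy}
The proof of Theorem~\ref{thm:general} has three parts.

First, we conjugate $A$ ever closer to a constant matrix $M$, rotating resonances away as in \cite{MP,E92}. Nonresonant terms are removed with a lemma of the type introduced by Hou and You \cite{HY}. All of this is done for complex $(E,\lambda)$, on domains defined by the value of $\det M$. Each domain lies properly over a fixed disk of couplings, so it always reaches $\lambda=0$.

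Second, we tune $E$ so that $\det M\to0$ at a chosen resonance. Nested complex parameter sets, mapped onto shrinking disks by a running constant, are used by Stenlund \cite{St} to fix a Lyapunov exponent. His maps are bijective, whereas ours are branched coverings. If the whole matrix $M$ tends to zero for uncountably many couplings, then it does so for all of them, and we find a crossing.

Third, for the remaining real couplings the resonance is an avoided one. Passing through it tilts the axis of precession by a definite angle, and a Baire argument then removes all invariant sections.

That repeated tilts cause ergodicity is Eliasson's idea \cite{E02}. Keeping resonances open by analyticity in the coupling goes back to work on the gaps of Hill's equation \cite{BPS,PS}. There a rotation number allows each gap to be followed to zero coupling along the real axis. In $SU(2)$ there is no rotation number, and we need resonances nested inside other resonances to every depth. The complex domains are what makes these accessible.

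\section{Invariant Sections and Crossings}

\subsection{Invariant sections}
Let $\pi$ be the irreducible unitary representation of $SU(2)$ of spin $\ell$, on a space $\mathcal V$. For real parameters define the self-adjoint operator
\[
K_\pi=-i\bigl(\dw-d\pi(A)\bigr)\quad\text{on}\quad L^2(\T^d,\mathcal V).
\]
For $\ell=\half$ this is $K$. Elements of its kernel are called \emph{invariant sections}.

\begin{lemma}\label{lem:sections}
The Bloch flow is uniquely ergodic if and only if $\ker K_\pi=0$ for every integer $\ell\ge1$. In that case $K_\pi$ has no eigenvalues for any $\ell>0$.
\end{lemma}

\begin{proof}
An invariant section $\varphi$ gives the invariant functions $\langle\varphi(\theta),\pi(O)v\rangle$, $v\in\mathcal V$, which have zero mean. Conversely, for an invariant $u\in L^2$, the columns of $\int u(\theta,O)\pi(O)\,dO$ are invariant sections. By the Peter--Weyl Theorem, the kernel condition is therefore equivalent to ergodicity of Haar measure.

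Ergodicity implies unique ergodicity, by Furstenberg's argument \cite{Fu}. The generic points of Haar measure form a set invariant under right multiplication, hence of the form $\Theta\times SO(3)$ with $\Theta$ of full measure. Any ergodic measure projects to Lebesgue measure, so it has a generic point in that set.

Finally, if $\varphi$ is an eigenfunction of $K_\pi$, then $\varphi\varphi^*$ is an invariant section of $\operatorname{End}\mathcal V$, a sum of representations of integer spin. It must be a scalar matrix almost everywhere. Having rank at most one, it vanishes.
\end{proof}

\subsection{Crossings}
Let $\langle\,\cdot\,\rangle$ denote the average over $\T^d$.

\begin{lemma}\label{lem:crossing}
Every crossing has the form $k\cdot\omega$, where $k\in\Z^d$ and $\hat V_{12}(-k)=0$.
\end{lemma}

\begin{proof}
The limit $B$ of the frames solves $\dw B=-\frac i2e\sigma_3B$. Expanding in the characters $e^{in\cdot\theta/2}$, we find $e=k\cdot\omega$ for some $k\in\Z^d$, and $B=e^{-ik\cdot\theta\sigma_3/2}C$ with $C$ constant and invertible.

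For large $s$ the map $e^{ik\cdot\theta\sigma_3/2}B_s$ is $2\pi$-periodic. Multiply it on the right by the inverse of its average, and call the result $Y_s$. Then $\langle Y_s\rangle=1$, $Y_s\to1$ uniformly, and
\begin{equation}\label{eq:Y}
i\dw Y_s=\bigl(\half x_s\sigma_3+\lambda_s\tilde V\bigr)Y_s,\qquad \tilde V=e^{ik\cdot\theta\sigma_3/2}\,V\,e^{-ik\cdot\theta\sigma_3/2},
\end{equation}
with $x_s=E_s-k\cdot\omega\to0$. Averaging the $(1,2)$ entry gives $\langle\tilde VY_s\rangle_{12}=0$. Now let $s\to\infty$.
\end{proof}

In the Rabi model one has to go to order $|k|$. Call $n\in\Z^2$ even or odd according to the parity of $n_1+n_2$.

\begin{lemma}\label{lem:rabi}
Under the assumptions of Theorem~\ref{thm:rabi}, let $k$ be odd with $k_1k_2<0$. Then $k\cdot\omega$ is not a crossing of \eqref{eq:rabi}.
\end{lemma}

\begin{proof}
Suppose it is, and use \eqref{eq:Y}, omitting the index $s$. Let $u(n)$ be the $n$th Fourier coefficient of $Y_{11}$ for even $n$, and that of $e^{ik\cdot\theta}Y_{21}$ for odd $n$. These numbers are uniformly bounded, $u(0)=1$, $u(k)=0$, and
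\begin{equation}\label{eq:lattice}
\bigl(\Delta(n)\mp\half x\bigr)u(n)=\lambda\sum_{|m|=1}\hat b(m)\,u(n-m).
\end{equation}
Here $\Delta(n)=-n\cdot\omega$ for even $n$, with the upper sign, and $\Delta(n)=(k-n)\cdot\omega$ for odd $n$, with the lower sign. Only $\Delta(0)$ and $\Delta(k)$ vanish.

By induction on $j$, equation \eqref{eq:lattice} gives $u(n)=O(|\lambda|^{\min(j,|n|)})$ for each fixed $n$. Hence $u(n)=O(|\lambda|^{|n|})$. Divide \eqref{eq:lattice} by $\lambda^{|n|}$ and pass to the limit, successively for the points $n$ of the rectangle with corners $0$ and $k$. The equation at $n=k$ yields
\[
\Bigl(\frac{a_1}2\Bigr)^{|k_1|}\Bigl(\frac{a_2}2\Bigr)^{|k_2|}\sum_{\mathcal P}\ \prod_{n\in\mathcal P\setminus\{0,k\}}\frac1{\Delta(n)}=0,
\]
the sum being over the shortest lattice paths $\mathcal P$ from $0$ to $k$.

Up to a power of $\omega_1$, the sum is a rational function of $\alpha=\omega_2/\omega_1$ with rational coefficients. Give $\alpha$ any negative value. Because $k_1k_2<0$, all the numbers $n\cdot\omega$ and $(k-n)\cdot\omega$ that occur are then nonzero and have the same sign. Every path contains the same number of even points, so all terms of the sum have the same sign. The function therefore has no negative zero. It cannot vanish at a transcendental number, nor at a conjugate of a negative number.
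\end{proof}

\subsection{Proofs of Theorems~\ref{thm:rabi} and \ref{thm:lz}}
We assume Theorem~\ref{thm:general}. A substitution $\psi=G(\theta)\psi'$ with an $SU(2)$-valued frame $G$ conjugates the Bloch flows. It changes $K$ by a unitary equivalence and an additive constant.

\begin{proof}[Proof of Theorem~\ref{thm:lz}]
Take $G=e^{-i\Phi\sigma_3/2}$ with $\Phi=\sum_j(a_j/\omega_j)\sin\theta_j$. This turns \eqref{eq:lz} into \eqref{eq:general} with $V_{12}=e^{i\Phi}$, so that
\[
\hat V_{12}(n)=J_{n_1}(a_1/\omega_1)\,J_{n_2}(a_2/\omega_2).
\]
The Bessel function $J_m$ has no zero with $0<|x|\le|m|$ \cite[\S15.3]{Wa}. In a strip $|n\cdot\omega|\le C$, all but finitely many $n$ have both components large. Lemma~\ref{lem:crossing} thus verifies the criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rabi}]
Take $G=e^{-i\theta_1\sigma_3/2}$. The new Hamiltonian has level spacing $E-\omega_1$ and $V_{12}=e^{i\theta_1}b$. It contains only even modes, so it descends to the torus with angles $\theta_1\pm\theta_2$, whose frequency vector is again Diophantine.

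A crossing of this reduced system is $n\cdot\omega$ with $n$ even. Multiplying its frames by $G$ shows that $n\cdot\omega+\omega_1$ is a crossing of \eqref{eq:rabi}, with an odd vector $k$. A bounded set contains only finitely many $k\cdot\omega$ with $k_1k_2\ge0$. By Lemma~\ref{lem:rabi}, Theorem~\ref{thm:general} applies to the reduced system.

On the original torus, split each $L^2$ space into even and odd modes. Every $K_\pi$ becomes the direct sum of two copies of the reduced operator, one of them shifted by $\omega_1$. So $K$ is purely singular continuous if the reduced operator is. By Lemma~\ref{lem:sections}, unique ergodicity is inherited as well.
\end{proof}

\section{Renormalization with Complex Parameters}

\subsection{Spaces and scales}
Let $\g=\mathfrak{sl}(2,\C)$, with the operator norm. For $M\in\g$ we have $M^2=-\det M$, so the eigenvalues are $\pm i\mu$ with $\mu^2=\det M$. On $\su$ the norm is Euclidean and $\det M=|M|^2$. For $F:\T^d\to\g$ set
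\[
\|F\|_h=\sum_n|\hat F(n)|e^{h|n|}.
\]
A frame $B$ \emph{conjugates} $A$ to $A'$ if $\dw B=AB-BA'$. We abbreviate $\el_M=\dw-\ad M$ and $|\nabla B|=\max_j\sup_{\R^d}|\partial_{\theta_j}B|$.

With a small number $r>0$ we associate
\begin{equation}\label{eq:scales}
N=r^{-6\tau},\quad \eta=N^{-3\tau},\quad r_+=\eta^3,\quad \varepsilon=r_+^4,\quad N_-=r^{-1/(9\tau)}.
\end{equation}
Thus $r_+=r^{54\tau^2}$, and the $N_-$ belonging to $r_+$ equals $N$. Throughout, $r$ is below a threshold that depends only on $\omega$, $\gamma$, and $\tau$. Let $\DD$ be an open disk of couplings centered at the origin, and write $p=(E,\lambda)$.

\begin{definition}
A \emph{state} of size $r$ and center $c\ge0$ consists of a nonempty bounded open set $D\subset\C\times\DD$ and of a constant $M\in\g$, a map $F:\T^d\to\g$, and a frame $B$, all holomorphic in $p\in D$, such that:
\begin{itemize}
\item[(S1)] $B$ conjugates $A$ to $M+F$, with $|M|\le1/r$ and $\|F\|_r\le\varepsilon$;
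\item[(S2)] $p\mapsto(\det M,\lambda)$ is a proper map from $D$ to $\{|w-c^2|<r\}\times\DD$;
\item[(S3)] for real $p$, $M$ and $F$ take values in $\su$, $B$ takes values in $SU(2)$, and $|\nabla B|\le2N_-$.
\end{itemize}
A real point $p\in D$ is \emph{central} if $|\det M(p)-c^2|\le r/4$.
\end{definition}

By (S2), the number of solutions $E$ of $\det M(E,\lambda)=w$, counted with multiplicity, is finite, positive, and independent of $(w,\lambda)$. We call it the \emph{degree} of the state. The slice $\{E:(E,\lambda)\in D\}$ is denoted by $D^\lambda$.

\subsection{The renormalization step}
The following two statements are proved in Subsection~\ref{subsec:proofs}.

\begin{proposition}\label{prop:step}
Consider a state, and a \emph{target} $t\ge0$ with $|t^2-c^2|\le r/2$. Distinguish two cases.
\begin{itemize}
\item[(A)] If $|n\cdot\omega-2t|\ge\eta$ for $0<|n|\le N$, put
\[
D^*=\{p\in D:|\det M-t^2|<\eta^2/100\},\quad M'=M,\quad R=1,\quad c_+=t .
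\]
\item[(B)] Otherwise there is a unique $k$ with $0<|k|\le N$ and $|k\cdot\omega-2t|<\eta$. Let $\kappa=\half k\cdot\omega$, and let $D^*$ be the set of $p\in D$ at which $\det M=\mu^2$ with $|\mu-t|<3\eta$. Put
\[
X=M/\mu,\quad M'=(\mu-\kappa)X,\quad R=\exp\bigl(\half(k\cdot\theta)X\bigr),\quad c_+=|t-\kappa| .
\]
\end{itemize}
In both cases $|\det M-t^2|\le r^2$ on $D^*$. There are $M_+$ and $Y$, holomorphic on $D^*$, with
\begin{equation}\label{eq:close}
|M_+-M'|\le r_+^3,\quad|\det M_+-\det M'|\le r_+^3,\quad\sup_{\T^d}|Y|\le r_+^2,
\end{equation}
such that $M_+$ and $B_+=BRe^Y$ define a state of size $r_+$ and center $c_+$ on
\[
D_+=\{p\in D^*:|\det M_+-c_+^2|<r_+\}.
\]
The degree is unchanged in case \textup{(A)} and doubled in case \textup{(B)}.
\end{proposition}

We call the new state the \emph{successor} with target $t$. By (S2), the closure of $D_+$ in $\C\times\DD$ is contained in $D$.

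\begin{lemma}\label{lem:initial}
There are $\lambda_0>0$, numbers $E_0(\lambda)\ge0$ vanishing for $|\lambda|<\lambda_0$, and a countable family of \emph{initial states} of degree at most two, such that every real $p$ with $|E|\ge E_0(\lambda)$ is central for one of them.
\end{lemma}

A state is \emph{admissible} if it arises from an initial state by finitely many steps whose targets are rational or of the form $\half n\cdot\omega$. There are only countably many admissible states.

\begin{lemma}\label{lem:follow}
Every real $p$ with $|E|\ge E_0(\lambda)$ is central for all members of an infinite chain of successive admissible states.
\end{lemma}

\begin{proof}
If $p$ is central, choose a rational $t\ge0$ within $r_+^2$ of $|M(p)|$. It is a target, $p\in D^*$, and $|\det M'(p)-c_+^2|\le r_+/8$ in both cases. By \eqref{eq:close}, $p$ is central for the successor.
\end{proof}

\begin{lemma}[The slices shrink]\label{lem:shrink}
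Consider an infinite chain of successive states, with domains $D_j$, matrices $M_j$, degrees $q_j$, and targets $t_j$. There are numbers $\delta_j$ with $q_j\delta_j\to0$ such that, for all $\lambda\in\DD$, every point of $D_{j+1}^\lambda$ lies within $\delta_j$ of one of the $q_j$ roots of $\det M_j(\,\cdot\,,\lambda)=t_j^2$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the diameter of the first domain $D_0$, and let $P$ be the monic polynomial with these roots. Then $P/(\det M_j-t_j^2)$ is holomorphic on $D_j^\lambda$. By (S2) and the Maximum Principle, it is bounded by $2\varrho^{q_j}/r_j$.

On $D_{j+1}^\lambda$ we have $|\det M_j-t_j^2|\le r_j^2$, whence $|P|\le2r_j\varrho^{q_j}$. So we may take $\delta_j=\varrho(2r_j)^{1/q_j}$. Since $q_j\le2^jq_0$ and $r_{j+1}=r_j^{54\tau^2}$, we get $q_j\delta_j\to0$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:step} and Lemma~\ref{lem:initial}}\label{subsec:proofs}
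Both rely on an exact elimination of nonresonant terms; compare \cite{HY}.

\begin{lemma}\label{lem:elim}
Let $\Pi$ be a projection of norm one, with respect to $\|\cdot\|_h$, onto a finite-dimensional space of $\g$-valued trigonometric polynomials. Suppose that $\el_M$ preserves this space and has there an inverse of norm at most $\Lambda$. If $\|F\|_h\le\epsilon$ and $\Lambda\epsilon\le1/100$, there is a $Y$ in the range of $\Pi$ such that $e^Y$ conjugates $M+F$ to $M+G$, where
\[
\Pi G=0,\qquad\|G\|_h\le4\epsilon,\qquad\|Y\|_h\le2\Lambda\epsilon .
\]
The result is holomorphic in $M$ and $F$. It is $\su$-valued if these are and $\Pi$ preserves $\su$-valued maps.
\end{lemma}

\begin{proof}
Put $\phi(z)=(1-e^{-z})/z$ and $Z=\el_MY$. As $\el_M$ is a derivation, $e^{-Y}\el_Me^Y=\phi(\ad Y)Z$. Hence $e^Y$ conjugates $M+F$ to $M+G$ with
\[
G=e^{-\ad Y}F-\phi(\ad Y)Z .
\]
The condition $\Pi G=0$ reads
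\[
Z=\Pi\bigl[e^{-\ad Y}F+(1-\phi(\ad Y))Z\bigr],\qquad Y=\el_M^{-1}Z .
\]
On the ball $\|Z\|_h\le2\epsilon$ we have $\|\ad Y\|\le4\Lambda\epsilon\le1/25$. The right-hand side therefore maps the ball into itself, with Lipschitz constant less than $\half$. Its fixed point satisfies the bounds. The last two assertions hold for all iterates starting from $Z=0$, hence for the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
On the $n$th Fourier mode $\el_M$ acts as $i\xi-W$, with $\xi=n\cdot\omega$ and $W=\ad M$. Since $W^3=-4\mu^2W$,
\[
(i\xi-W)^{-1}=\frac1{i\xi}\Bigl(1+\frac{i\xi W+W^2}{4\mu^2-\xi^2}\Bigr).
\]
Consequently,
\begin{equation}\label{eq:inverse}
\|(i\xi-W)^{-1}\|\le Cr^{-2}\eta^{-3}\le\eta^{-4}\quad\text{if}\quad|M|\le\frac1r,\quad|\xi|,\,|\xi\pm2\mu|\ge\frac\eta2 .
\end{equation}
Note also that $t\le2/r$, by (S1) and (S2).

\textbf{Case (A).} On $D^*$, one of $\pm\mu$ is within $\eta/10$ of $t$. So \eqref{eq:inverse} applies for $0<|n|\le N$. Put $F'=F$, $h=r$, and $N'=N$.

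\textbf{Case (B).} Uniqueness of $k$ follows from \eqref{eq:dio}, which also gives $t\ge\gamma N^{-\tau}/4$. Squaring is thus injective on the disk $|\mu-t|<3\eta$, and there $|\mu^2-t^2|\le C\eta/r\le r^2$. It follows that $(\mu,\lambda)$ is a proper holomorphic map from $D^*$ to this disk times $\DD$, of the same degree as the state.

We have $X^2=-1$ and $|X|\le N^{\tau+1/2}$. The frame $R=\cos(\half k\cdot\theta)+X\sin(\half k\cdot\theta)$ conjugates $M+F$ to $M'+F'$, where $F'=R^{-1}FR$. This operation shifts Fourier modes by $0$ or $\pm k$. With $h=1/N$ we get
\[
\|F'\|_h\le e(1+|X|)^2\varepsilon\le\varepsilon/\eta,\qquad|M'|\le4\eta|X|\le1 .
\]
The eigenvalues of $M'$ have modulus at most $4\eta$, while $|n\cdot\omega|\ge\gamma N^{-2\tau}\ge100\eta$ for $0<|n|\le N^2$. So \eqref{eq:inverse} applies to $M'$ for $0<|n|\le N':=N^2$.

\textbf{Elimination.} In both cases $\|F'\|_h\le\eta^{11}$. Apply Lemma~\ref{lem:elim} to $M'+F'$, with $\Pi$ the projection on the modes $0<|n|\le N'$ and $\Lambda=\eta^{-4}$. Put $M_+=M'+\hat G(0)$ and $F_+=G-\hat G(0)$. Then $|\hat G(0)|\le4\eta^{11}$ and $\|Y\|_h\le2\eta^7$, which gives \eqref{eq:close}.

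Only modes $|n|>N'$ occur in $F_+$, and $N'(h-r_+)\ge1/(2r)$. Hence $\|F_+\|_{r_+}\le e^{-1/(2r)}$, and (S1) holds at size $r_+$. For real $p$ the factors $R$ and $e^Y$ lie in $SU(2)$, and
\[
|\nabla B_+|\le2N_-+\half N+N^2r_+^2\le2N .
\]
This proves (S3).

\textbf{Properness.} Near the boundary of $D^*$ in $\C\times\DD$ we have $|\det M'-c_+^2|\ge\eta^2/200$, in both cases. On $D_+$ the same quantity is at most $2\eta^3$. Thus the closure of $D_+$ in $\C\times\DD$ lies in $D^*$, and (S2) follows.

By Rouch\'e's Theorem, for $|w-c_+^2|<r_+$ the equations $\det M_+=w$ and $\det M'=w$ have equally many solutions in each slice of $D^*$. In case (B) the second equation reads $\mu=\kappa\pm\sqrt w$, and both values lie in the disk $|\mu-t|<3\eta$. This gives the assertion about the degree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:initial}]
Fix $h_0>0$ with $\|V\|_{h_0}<\infty$.

\textbf{Large level spacing.} Let $\DD$ have integer radius. The constants below depend on $\DD$. Let $m$ be an integer with $|m|$ large, and let $|E-m|<|m|/10$.

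Apply Lemma~\ref{lem:elim} with $M=-\frac i2E\sigma_3$, $F=-i\lambda V$, and $h=h_0$, taking for $\Pi$ the projection on the off-diagonal entries of the modes with $|n|\max_j|\omega_j|\le|m|/2$. The divisors $n\cdot\omega\pm E$ have modulus at least $|m|/3$, so $\Lambda=3/|m|$ will do. We obtain $G=-ig(\theta)\sigma_3+G'$, with $\|g\|_{h_0}\le C$ and $\|G'\|_{h_0/2}\le Ce^{-|m|/C}$.

Solve $\dw\Phi=g-\langle g\rangle$ with $\langle\Phi\rangle=0$. By \eqref{eq:dio}, $\|\Phi\|_{h_0/2}\le C$. A further conjugation by $e^{-i\Phi\sigma_3}$ leads to
\[
M=-i\mu\sigma_3,\qquad\mu=\half E+\langle g\rangle,\qquad\|F\|_{h_0/2}\le Ce^{-|m|/C},
\]
with $|\nabla B|\le C$ for real $p$.

Take $r=1/|m|$, a rational $c$ with $|c-|m|/2|\le|m|/100$, and $D=\{|\mu^2-c^2|<r\}$. As $\mu-\half E$ is bounded, $D$ stays away from the circle $|E-m|=|m|/10$. For large $|m|$ this is a state, of degree one by Rouch\'e's Theorem. Every real $p$ with $\lambda\in\DD$ and $|E-m|\le1$ is central for a suitable $c$.

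\textbf{Weak coupling.} For $|\lambda|<1$, the above leaves out only a bounded range $|E|\le E_1$. Fix a small $r\le\min(h_0,1/(E_1+4))$, and choose the radius $\lambda_0\le1$ of $\DD$ so that $\lambda_0\|V\|_{h_0}\le\varepsilon$. Take $B=1$, $M=-\frac i2E\sigma_3$, and $D=\{|E^2/4-c^2|<r\}\times\DD$, with rational $c\in[0,\half E_1+1]$. These are states of degree two, and they cover the missing range.
\end{proof}

\section{Exceptional Couplings---Locking a Resonance}\label{sec:lock}
Consider a state of size $r$, and a vector $k$ with $0<|k|\le N$ such that $\kappa=\half k\cdot\omega$ is a target. The step with target $\kappa$ is of type (B) and leads to a state with center $0$. From then on we always use the target $0$, so that all further steps are of type (A).

The resulting states, indexed by $i\ge1$, form the \emph{locked chain} of $k$. They have a common degree $q$. By \eqref{eq:close},
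\begin{equation}\label{eq:cauchy}
|M_{i+1}-M_i|\le r_{i+1}^3,\qquad B_{i+1}=B_ie^{Y_i},\qquad|Y_i|\le r_{i+1}^2 .
\end{equation}
The set $D_\infty=\bigcap_iD_i$ is closed in $\C\times\DD$. We say that the chain \emph{closes} at $\lambda\in\DD$ if $M_i(E,\lambda)\to0$ for some $E$ with $(E,\lambda)\in D_\infty$.

\begin{theorem}\label{thm:lock}
If the slice $D_1^0$ contains no crossing, the locked chain closes at only countably many $\lambda\in\DD$.
\end{theorem}

\begin{proof}
We will use the following consequence of \eqref{eq:cauchy} and the continuity of each $M_i$:
\begin{equation}\label{eq:equi}
p_i\in D_i,\quad p_i\to p\in D_\infty\quad\Longrightarrow\quad M_i(p_i)-M_i(p)\to0 .
\end{equation}
The same holds along subsequences.

For $a\in\g$ define
\[
\Gamma_{a,i}(\lambda)=\prod_E\tr\bigl(aM_i(E,\lambda)\bigr),
\]
the product being over the $q$ roots of $\det M_i(\,\cdot\,,\lambda)=0$. By (S2) and the Argument Principle, $\Gamma_{a,i}$ is holomorphic in $\DD$. By \eqref{eq:cauchy} it is bounded uniformly in $i$.

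Suppose the chain closes at $\lambda$, with level spacing $E$. By Lemma~\ref{lem:shrink} there are roots $E_i\to E$, and $M_i(E_i,\lambda)\to0$ by \eqref{eq:equi}. So $\Gamma_{a,i}(\lambda)\to0$. If this happens for uncountably many $\lambda$, Vitali's Theorem gives $\Gamma_{a,i}\to0$ in all of $\DD$, for every $a$.

Now fix any $\lambda\in\DD$. Along a subsequence the $q$ roots converge, and the values of $M_i$ at the roots converge to matrices $m_1,\dots,m_q$. The polynomial $\prod_l\tr(am_l)$ in $a$ vanishes identically, so some $m_l$ is zero. The limit $E$ of the corresponding roots satisfies $(E,\lambda)\in D_\infty$. By \eqref{eq:equi} and \eqref{eq:cauchy}, $M_i(E,\lambda)\to0$. Thus the chain closes at \emph{every} $\lambda\in\DD$.

Choose nonzero $\lambda_s\to0$ and corresponding points $p_s=(E_s,\lambda_s)\in D_\infty$. We may assume $p_s\to(e,0)\in D_\infty$. By \eqref{eq:cauchy}, the frames $B_i$ converge to a map $B_\infty$, uniformly in $\theta$ and on compact subsets of $D_\infty$. Hence $B_\infty(p_s)\to B_\infty(e,0)$ uniformly. Letting $i\to\infty$ in
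\[
\dw B_i=AB_i-B_i(M_i+F_i)
\]
at $p_s$ gives $\dw B_\infty=AB_\infty$ there. So $e\in D_1^0$ is a crossing, contrary to the assumption.
\end{proof}

We now define the exceptional set. Consider all locked chains that start from an admissible state and for which $D_1^0$ contains no crossing. Let $\mathcal N$ be the set of real $\lambda$ at which one of them closes. By Theorem~\ref{thm:lock}, $\mathcal N$ is countable.

\section{Proof of Theorem~\ref{thm:general}}
In this section $\lambda$ is real and fixed, and $\mathcal E=\{E\in\R:|E|\ge E_0(\lambda)\}$. We use the following elementary estimate. If $\|\nabla f\|_{L^2}\le CN_-$, then
\begin{equation}\label{eq:tail}
\text{the modes of $f$ with $|n|>N_-^2$ have total $L^2$ norm at most $C/N_-$.}
\end{equation}

\subsection{Singularity of the spectrum}

\begin{proposition}\label{prop:singular}
For $E\in\mathcal E$ the operator $K$ has no absolutely continuous spectrum.
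\end{proposition}

\begin{proof}
By Lemma~\ref{lem:follow}, $(E,\lambda)$ belongs to states of arbitrarily small size $r$. Multiplying $B$ by $e^{in_0\cdot\theta/2}$ for a suitable $n_0\in\{0,1\}^d$ makes it periodic. The resulting unitary multiplication operator transforms $K$ into $\tilde K=K_0+iF$, where $K_0=-i\dw+iM+\half n_0\cdot\omega$ has an orthonormal eigenbasis of the form $e^{in\cdot\theta}v_\pm$.

Let $f$ be a trigonometric polynomial. By (S3) and \eqref{eq:tail}, its transform is within $C/N_-$ of a vector spanned by at most $CN_-^{2d}$ of these eigenvectors. Let $S$ be the $\sqrt\varepsilon$-neighbourhood of their eigenvalues. Each of these eigenvectors $v$ satisfies $\|1_{\R\setminus S}(\tilde K)v\|\le\sqrt\varepsilon$. Therefore
\[
\|1_{\R\setminus S}(K)f\|\le C/N_-+CN_-^d\sqrt\varepsilon,\qquad|S|\le CN_-^{2d}\sqrt\varepsilon .
\]
Both bounds tend to zero with $r$, so the spectral measure of $f$ is singular.
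\end{proof}

\subsection{Avoided resonances}
We next find parameters at which the axis of precession has been tilted.

\begin{proposition}\label{prop:tilt}
Assume the hypothesis of Theorem~\ref{thm:general}, and let $\lambda\notin\mathcal N$. Let $I\subset\mathcal E$ be an open interval. Then there are states $(D,M,B)$ of arbitrarily small size $r$, each with a locked chain belonging to a vector $|k|\ge r^{-1/(2d)}$, an index $i\ge1$, and a point $E'\in I\cap D_i^\lambda$, such that at $(E',\lambda)$
\begin{equation}\label{eq:tilt}
\tfrac14\sqrt{r_{i+1}}\le|M_i|\le\sqrt{r_i},
\end{equation}
and the angle between $M_i$ and $X=M/|M|$ lies in $[\pi/4,3\pi/4]$.
\end{proposition}

\begin{proof}
\textbf{(i) The range of $|M|$.} Pick $E_*\in I$ and consider the chain of Lemma~\ref{lem:follow} for $(E_*,\lambda)$. Take a member $(D,M,B)$ far along the chain, with size $r$ and center $c$. By Lemma~\ref{lem:shrink}, the component $I_*$ of $D^\lambda\cap\R$ containing $E_*$ lies in $I$.

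By (S2), $|\det M-c^2|$ tends to $r$ at the ends of $I_*$, and it is at most $r/4$ at $E_*$. So $\det M$ takes on $I_*$ all values in an interval of length $r/4$ within distance $r/2$ of $c^2$. As $|M|\le1/r$, the function $\mu=|M|$ takes on $I_*$ all values in an interval $\mathcal T$ of targets, of length at least $r^2/8$.

\textbf{(ii) The choice of $k$.} By Dirichlet's Theorem there is an $n\ne0$ with $|n|\le Cr^{-3}$ and $|n\cdot\omega|\le r^3$. By \eqref{eq:dio}, $|n\cdot\omega|\ge r^{3\tau}/C$. Using multiples of $n$, every point of $[0,1/r]$ is within $r^3$ of some $\half k\cdot\omega$ with $|k|\le Cr^{-3\tau-4}\le N$. The middle half of $\mathcal T$ thus contains at least $1/(100r)$ numbers $\kappa=\half k\cdot\omega$ with $0<|k|\le N$, mutually at least $r^3$ apart.

At most $Cr^{-1/2}$ of them have $|k|<r^{-1/(2d)}$. The initial domain of the chain is bounded, so its slice at zero coupling contains finitely many crossings $e$. Such an $e$ can lie in the slice $D_1^0$ of the locked chain only if $\det M(e,0)$ has a square root within $3\eta$ of $\kappa$. This excludes at most one $\kappa$ for each $e$.

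For small $r$ we can therefore choose $|k|\ge r^{-1/(2d)}$ such that $D_1^0$ contains no crossing. Since $\lambda\notin\mathcal N$, the locked chain of $k$ does not close at $\lambda$.

\textbf{(iii) The tilt.} Put $\rho_i=\sqrt{r_i}$. Let $I_1\subset I_*$ be a compact interval on which $\mu-\kappa$ passes from one of the values $\pm\rho_1/2$ to the other, staying between them. By \eqref{eq:close}, $I_1\subset D_1^\lambda$. For real $E\in I_1\cap D_i^\lambda$ write
\[
M_i=z_iX+M_i^\perp,
\]
with $M_i^\perp$ orthogonal to $X$ in $\su$. Consider the statement
\begin{itemize}
\item[$(*_i)$] $I_i\subset D_i^\lambda$ is a compact interval on which $z_i$ takes both values $\pm\rho_i/8$.
\end{itemize}
It holds for $i=1$, because $|M_1-(\mu-\kappa)X|\le r_1^3$.

Assume $(*_i)$. Choose a compact interval $I_{i+1}\subset I_i$ on which $z_i$ passes from one of the values $\pm\rho_{i+1}/4$ to the other, staying between them. Suppose $|M_i^\perp|\le\rho_{i+1}/4$ throughout $I_{i+1}$. Then $\det M_i\le r_{i+1}/8$ there. By Proposition~\ref{prop:step}, $I_{i+1}\subset D_{i+1}^\lambda$ and $(*_{i+1})$ holds.

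If this went on forever, $M_i$ would tend to zero at any point of $\bigcap_iI_i$, and the chain would close at $\lambda$. So for some $i$ and some $E'\in I_{i+1}$ we have $|M_i^\perp|>\rho_{i+1}/4\ge|z_i|$. This gives the angle and the lower bound in \eqref{eq:tilt}. The upper bound follows from (S2), the center being $0$.
\end{proof}

\subsection{Removing the invariant sections}
Fix a representation $\pi$ of integer spin $\ell\ge1$ and a $\mathcal V$-valued trigonometric polynomial $f$. Let $s(E)$ be the norm of the orthogonal projection of $f$ on $\ker K_\pi$. By the Mean Ergodic Theorem,
\begin{equation}\label{eq:average}
s(E)=\inf_{T>0}\|\mathcal A_Tf\|,\qquad\mathcal A_T=\frac1T\int_0^Te^{itK_\pi}\,dt .
\end{equation}
Each $\mathcal A_Tf$ is continuous in $E$, so $s$ is upper semicontinuous.

\begin{proposition}\label{prop:inf}
Under the assumptions of Proposition~\ref{prop:tilt}, $\inf_Is=0$.
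\end{proposition}

\begin{proof}
For nonzero $Z\in\su$, let $v_m(Z)$, $|m|\le\ell$, be orthonormal eigenvectors of $d\pi(Z)$ with eigenvalues $2im|Z|$. If $Z$ and $Z'$ make an angle $\vartheta$, then $|\langle v_0(Z),v_0(Z')\rangle|=|P_\ell(\cos\vartheta)|$, with $P_\ell$ the Legendre polynomial. For $\vartheta\in[\pi/4,3\pi/4]$ this is at most a constant $\beta<1$.

Suppose $s_0=\inf_Is>0$, and choose $s_1>s_0$ with $\beta s_1<s_0$. By \eqref{eq:average} there are $T$ and an open interval $I'\subset I$ on which $\|\mathcal A_Tf\|<s_1$. Apply Proposition~\ref{prop:tilt} to $I'$. From now on everything is evaluated at $(E',\lambda)$, and $o(1)$ tends to zero with $r$, uniformly in $k$, $i$, and $E'$.

\textbf{(i) Before the resonance.} The unit vector $\Psi=\pi(B)v_0(X)$ satisfies $\|K_\pi\Psi\|\le C\varepsilon$ by (S1). So $\|\mathcal A_T^*\Psi-\Psi\|\le CT\varepsilon$, and
\begin{equation}\label{eq:before}
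|\langle f,\Psi\rangle|\le\|\mathcal A_Tf\|+o(1)\le s_1+o(1).
\end{equation}

\textbf{(ii) Inside the resonance.} Let $\varphi\in\ker K_\pi$ be a unit vector with $|\langle f,\varphi\rangle|=s(E')$. Put $\tilde\varphi=\pi(B_i)^{-1}\varphi$ and $\tilde f=\pi(B_i)^{-1}f$. Then $\|K_0\tilde\varphi\|\le Cr_{i+1}^4$, where $K_0=-i(\dw-d\pi(M_i))$. This operator has the eigenbasis $e^{in\cdot\theta}v_m(M_i)$, with eigenvalues $n\cdot\omega-2m|M_i|$.

Let $L=r_i^{-1/(9\tau)}$. By (S3) and \eqref{eq:tail}, the modes of $\tilde f$ with $|n|>L^2$ have norm $o(1)$. For $0<|n|\le L^2$ we have $|n\cdot\omega|\ge\gamma L^{-2\tau}$, whereas $|M_i|\le L^{-9\tau/2}$ by \eqref{eq:tilt}. Together with the lower bound in \eqref{eq:tilt}, this shows that all eigenvalues with $|n|\le L^2$ and $(n,m)\ne(0,0)$ have modulus at least $\half\sqrt{r_{i+1}}$. The corresponding part of $\tilde\varphi$ thus has norm $o(1)$. We conclude that
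\begin{equation}\label{eq:inside}
s(E')\le|\langle f,\pi(B_i)v_0(M_i)\rangle|+o(1).
\end{equation}

\textbf{(iii) Comparison.} By \eqref{eq:close} and \eqref{eq:cauchy}, $B_i=BR+o(1)$ uniformly in $\theta$, where $R=\exp(\half(k\cdot\theta)X)$. Expand $v_0(M_i)=\sum_mc_mv_m(X)$. Then $|c_0|\le\beta$, and
\[
\pi(BR)\,v_0(M_i)=c_0\Psi+\sum_{m\ne0}c_m\,e^{imk\cdot\theta}\,\pi(B)v_m(X).
\]
The gradient of $\pi(B)^{-1}f$ is bounded by $CN_-$. Its Fourier coefficients at $mk$, $m\ne0$, are therefore at most
\[
CN_-/|k|\le Cr^{1/(2d)-1/(9\tau)}=o(1).
\]
Combining this with \eqref{eq:before} and \eqref{eq:inside}, we get $s(E')\le\beta s_1+o(1)$. For small $r$ this is less than $s_0$, a contradiction.
\end{proof}

\subsection{Conclusion of the proof}
Take $\lambda_0$ and $E_0$ from Lemma~\ref{lem:initial} and $\mathcal N$ from Section~\ref{sec:lock}, and let $\lambda\notin\mathcal N$. By upper semicontinuity and Proposition~\ref{prop:inf}, each set $\{E\in\mathcal E:s(E)<1/j\}$ is open and dense in $\mathcal E$.

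Intersect these sets over all integers $j,\ell\ge1$ and over a countable dense family of trigonometric polynomials $f$. By Baire's Theorem we obtain a dense $G_\delta$ subset of $\mathcal E$ on which $\ker K_\pi=0$ for every integer $\ell\ge1$. There the Bloch flow is uniquely ergodic and $K$ has no eigenvalues, by Lemma~\ref{lem:sections}. By Proposition~\ref{prop:singular}, the spectrum of $K$ is purely singular continuous. \qed

\begin{thebibliography}{PDG86}

\bibitem[BM87]{BM} R.~Badii and P.~F. Meier, \emph{Comment on ``Chaotic Rabi oscillations under quasiperiodic perturbation''}, Phys. Rev. Lett. \textbf{58} (1987), 1045.

\bibitem[BEH04]{BEH} D.~P. Barber, J.~A. Ellison, and K.~Heinemann, \emph{Quasiperiodic spin-orbit motion and spin tunes in storage rings}, Phys. Rev. ST Accel. Beams \textbf{7} (2004), 124002.

\bibitem[BJL92]{BJL} P.~M. Blekher, H.~R. Jauslin, and J.~L. Lebowitz, \emph{Floquet spectrum for two-level systems in quasiperiodic time-dependent fields}, J. Statist. Phys. \textbf{68} (1992), 271--310.

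\bibitem[BPS03]{BPS} H.~Broer, J.~Puig, and C.~Sim\'o, \emph{Resonance tongues and instability pockets in the quasi-periodic Hill--Schr\"odinger equation}, Comm. Math. Phys. \textbf{241} (2003), 467--503.

\bibitem[Eli92]{E92} L.~H. Eliasson, \emph{Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation}, Comm. Math. Phys. \textbf{146} (1992), 447--482.

\bibitem[Eli02]{E02} L.~H. Eliasson, \emph{Ergodic skew-systems on $\T^d\times SO(3,\R)$}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 1429--1449.

\bibitem[For15]{Fo} F.~Forster et al., \emph{Landau--Zener interference at bichromatic driving}, Phys. Rev. B \textbf{92} (2015), 245422.

\bibitem[Fur61]{Fu} H.~Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. \textbf{83} (1961), 573--601.

\bibitem[Gen03]{Ge} G.~Gentile, \emph{Quasi-periodic solutions for two-level systems}, Comm. Math. Phys. \textbf{242} (2003), 221--250.

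\bibitem[HY12]{HY} X.~Hou and J.~You, \emph{Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems}, Invent. Math. \textbf{190} (2012), 209--260.

\bibitem[Kar18]{Ka} N.~Karaliolios, \emph{Continuous spectrum or measurable reducibility for quasiperiodic cocycles in $\T^d\times SU(2)$}, Comm. Math. Phys. \textbf{358} (2018), 741--766.

\bibitem[Kri99]{Kr} R.~Krikorian, \emph{R\'eductibilit\'e presque partout des flots fibr\'es quasi-p\'eriodiques \`a valeurs dans des groupes compacts}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999), 187--240.

\bibitem[MP84]{MP} J.~Moser and J.~P\"oschel, \emph{An extension of a result by Dinaburg and Sinai on quasi-periodic potentials}, Comment. Math. Helv. \textbf{59} (1984), 39--85.

\bibitem[PDG86]{PDG} Y.~Pomeau, B.~Dorizzi, and B.~Grammaticos, \emph{Chaotic Rabi oscillations under quasiperiodic perturbation}, Phys. Rev. Lett. \textbf{56} (1986), 681--684.

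\bibitem[PS06]{PS} J.~Puig and C.~Sim\'o, \emph{Analytic families of reducible linear quasi-periodic differential equations}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 481--524.

\bibitem[Ste07]{St} M.~Stenlund, \emph{Construction of whiskers for the quasiperiodically forced pendulum}, Rev. Math. Phys. \textbf{19} (2007), 823--877.

\bibitem[Wat44]{Wa} G.~N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
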